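\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\diff}{{\rm d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bPi}{\overline{\Pi}}
\newcommand{\bnu}{\overline{\nu}}

\begin{document}

\begin{center}
{\Large\bf On optimal periodic dividend strategies with optional bail-outs\\ for general L\'evy models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
When dividends are restricted to Poisson dates and every deficit must be covered, a periodic-classical barrier strategy is known to be optimal. We drop the obligation to cover deficits and let the shareholders accept bankruptcy at a penalty. For any L\'evy process with finite mean, it is optimal to cover the deficits up to a limit $a^*\in[0,\infty]$. We show that a periodic barrier remains optimal under a condition on the negative jumps that weakens as $a^*$ grows and is void when bail-outs are compulsory. The condition is sharp at every level. If the process creeps upwards, in particular if it is spectrally negative, no condition is needed once the penalty exceeds a finite threshold.

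\smallskip\noindent
AMS 2020 Subject Classifications: 60G51, 93E20, 91G05
\end{abstract}

\section{Introduction}

In the bail-out version of de Finetti's problem, shareholders receive dividends and must supply, at a cost, whatever capital keeps the surplus nonnegative. Avram et al.\ \cite{APP} solved it for spectrally negative L\'evy processes. For the same processes with dividends restricted to Poisson dates, Noba, P\'erez, Yamazaki and Yano \cite[Theorem 5.1]{NPYY} proved that a \emph{periodic-classical barrier strategy} is optimal. Mata et al.\ \cite{MNP} extended this to two-sided jumps under a regularity assumption, and Noba \cite{Nob} to Markov additive processes and renewal dates. In all these works every deficit has to be covered, however large.

If bankruptcy may be chosen instead, the problem is no longer concave, and less is known. With unrestricted dividend dates it was solved by L{\o}kka and Zervos \cite{LZ} for Brownian motion and by Avram et al.\ \cite{AGLW} for exponential claims. Spectrally negative processes with a log-convex L\'evy tail were treated by Gajek and Kuci\'nski \cite{GK} and, with two injection costs, by Loeffen and Palmowski \cite{LP}. With Poisson dates, we know only of results for the dual model \cite{ZCY}, and for the spectrally negative model with no injections and a completely monotone L\'evy density \cite{NPYY2}.

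Our aim is to extend the theorem of \cite{NPYY} to optional bail-outs, for L\'evy processes with jumps in both directions, and to find out how far it extends. Compulsory bail-outs correspond to an infinite bankruptcy penalty. We first show that it is always optimal to cover the deficits up to some limit $a^*\in[0,\infty]$ and no others. Let $q$ be the discount rate, $\Pi$ the L\'evy measure and $k(x):=q+\Pi((-\infty,-x))$. For $a\in[0,\infty]$, consider the condition
\begin{equation}\tag{$\mathrm{C}_a$}
x\mapsto k(x+y)/k(x)\ \text{ is nondecreasing on $(0,\infty)$ for every $y\in[a,\infty)$.}
\end{equation}
Theorems \ref{main} and \ref{sharp} give the following.
\begin{enumerate}
\item Under $(\mathrm{C}_{a^*})$, a periodic-classical barrier strategy with bail-out limit $a^*$ is optimal. Since $(\mathrm{C}_\infty)$ is void, this contains the optimality results of \cite{NPYY,MNP}. At the other end, $(\mathrm{C}_0)$ is implied by log-convexity of the tail of the negative jumps. The positive jumps only need a finite mean.
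\item If the process creeps upwards, as all those in \cite{NPYY} do, the same conclusion holds for every sufficiently large penalty, with \emph{no} condition on the shape of $\Pi$.
\item For each finite $a$, condition $(\mathrm{C}_a)$ is also \emph{necessary} for barrier optimality in all models with the given $k$ and with $a^*\ge a$. Moreover, barriers can fail in the Cram\'er--Lundberg model with Erlang claims for arbitrarily large finite penalties.
\end{enumerate}

Neither scale functions nor concavity are available here. As in \cite{Nob}, we use dynamic programming between dividend dates. The Wiener--Hopf factorization solves the one-period problem explicitly and yields a Volterra equation for the slope of the value function. We then show that this slope decreases until it reaches one and never exceeds one afterwards. Log-convex tails were introduced into dividend problems by Loeffen and Renaud \cite{LR}. The ratio in $(\mathrm{C}_a)$, and the device of restarting a renewal equation at a first change of sign, appear in \cite[Lemma 1 and Theorem 2]{LP} for spectrally negative processes with log-convex tail. Our equation differs in being nonlinear and in involving the unknown on both sides of the current level.

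Section \ref{sec2} states the problem. Section \ref{sec3} introduces the strategies and computes their expected net present value (NPV) over one period. The candidate levels $a^*$ and $b^*$ are chosen in Section \ref{sec4}, and their optimality is proved in Section \ref{sec5}. Section \ref{sec6} contains the counterexamples.

\section{Preliminaries}\label{sec2}

\subsection{L\'evy processes}

Let $X=(X(t);t\ge0)$ be a real L\'evy process with Gaussian coefficient $\eta$ and L\'evy measure $\Pi$. Its law when started at $x$ is $\p_x$, and $\p:=\p_0$. Our only standing assumption on $X$ is
\begin{equation}\label{mean}
\E|X(1)|<\infty .
\end{equation}
On $C^2$ functions with bounded first and second derivatives, the generator is
\[
\cL g(x)=\E[X(1)]g'(x)+\frac{\eta^2}{2}g''(x)+\int\big(g(x+z)-g(x)-zg'(x)\big)\Pi(\diff z).
\]
We put $\bPi(x):=\Pi((-\infty,-x))$ for $x>0$, and $\tau:=\inf\{t\ge0:X(t)<0\}$.

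\subsection{The optimal Poissonian dividend problem with optional capital injection}

Let $T(1)<T(2)<\cdots$ be the arrival times of a Poisson process of rate $r>0$, independent of $X$. We use the usual augmentation of the filtration generated by the two processes. A strategy $\pi=(L,R)$ consists of cumulative dividends $L$ and cumulative injections $R$. Both are adapted, nondecreasing and right-continuous, with $L(0-)=R(0-)=0$. The surplus and the bankruptcy time are
\[
U(t):=X(t)-L(t)+R(t),\qquad \sigma:=\inf\{t\ge0:U(t)<0\}.
\]
Fix $q>0$ and $\beta>1$. The strategy is admissible if $L$ increases only by jumps at the times $T(i)$, if $U(T(i))\ge0$ whenever $\Delta L(T(i))>0$, and if $\E_x\int_{[0,\infty)}e^{-qt}\diff R(t)<\infty$.

The payoff at bankruptcy is a function $\phi$ on $(-\infty,0]$. We assume that
\[
\text{either $\phi\equiv-\infty$, or $\phi$ is finite, convex, nondecreasing and $1$-Lipschitz.}
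\]
Examples are limited liability, $\phi\equiv0$, and $\phi(x)=-P+cx$ with $P\in\R$ and $c\in[0,1]$. For $x\ge0$ let
\[
v_\pi(x):=\E_x\Big[\int_{[0,\sigma]}e^{-qt}\big(\diff L(t)-\beta\,\diff R(t)\big)+e^{-q\sigma}\phi(U(\sigma))1_{\{\sigma<\infty\}}\Big],\qquad v(x):=\sup_\pi v_\pi(x),
\]
where the supremum is over admissible strategies. We have $v_\pi(x)\in[-\infty,\infty)$, because $L(t\wedge\sigma)\le\sup_{s\le t}X(s)+R(t)$. A strategy is optimal if $v_\pi=v$ on $[0,\infty)$. The choice $\phi\equiv-\infty$ forces $\sigma=\infty$ and gives the problem of \cite{NPYY,MNP}. We denote its value function by $v_\infty$.

Throughout, $p:=q+r$ and $k:=q+\bPi$, with $k(\infty):=q$.

\begin{remark}\label{remC}
(1) Condition $(\mathrm{C}_0)$ holds if $k$ is log-convex, and hence if $\bPi$ is.

(2) Condition $(\mathrm{C}_a)$ holds if $\bPi(a)=0$, because the ratio is then $q/k(x)$.

(3) If $k$ is $C^1$ and $h:=-k'/k$, then $(\mathrm{C}_a)$ says that $h(x+y)\le h(x)$ for $x>0$ and $y\ge a$. Since $h$ is integrable at infinity, this holds for some finite $a$ whenever $h$ is positive and continuous on $[0,\infty)$ and eventually nonincreasing. Folded normal claims are an example.
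\end{remark}

\section{Periodic-classical barrier strategies with a bail-out limit}\label{sec3}

For $a\in(0,\infty]$, the \emph{injection rule with limit $a$} reflects the surplus at zero in the classical sense until the first time that $U(t-)+\Delta X(t)<-a$. At that time nothing is injected, and bankruptcy occurs. The rule with limit $0$ never injects. For $b\ge0$, the strategy $\pi^{a,b}$ uses the rule with limit $a$ and pays $(U(T(i)-)-b)^+$ at each $T(i)<\sigma$. The strategies of \cite{NPYY} are the $\pi^{\infty,b}$.

\subsection{Wiener--Hopf factors}

Let $\mathbf e$ be an independent exponential time of rate $p$. Under $\p$, set $S:=\sup_{t\le\mathbf e}X(t)$ and $I:=-\inf_{t\le\mathbf e}X(t)$. Both have finite mean by \eqref{mean}. The Wiener--Hopf factorization (\cite[Chapter VI]{Ber}, \cite[Chapter 6]{Kyp}) states that $X(\mathbf e)+I$ is independent of $I$ and distributed as $S$, and that
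\begin{equation}\label{WH}
\E[e^{-\lambda I}]=\frac p{\kappa(\lambda)},\qquad \kappa(\lambda)=p+\delta\lambda+\int_{(0,\infty)}(1-e^{-\lambda z})\nu(\diff z),\qquad \mathrm{Re}\,\lambda\ge0.
\end{equation}
Here $\delta\ge0$ and $\nu$ are the drift and L\'evy measure of the killed descending ladder height process, normalized to have killing rate $p$. (For a compound Poisson process, \eqref{WH} holds because $I$ is a geometric sum of strict ladder heights.) Define
\[
\bnu(x):=\nu((x,\infty)),\qquad K:=q+\bnu,\qquad K(\infty):=q,\qquad Q(\diff z):=p^{-1}\p(I\in\diff z),
\]
\[
\cS g(x):=\E[g(x+S)],\qquad Q*g(x):=\int_{[0,x]}g(x-z)Q(\diff z).
\]
By Fubini's theorem, the last two operations respect equality almost everywhere. The first identity below is a killed form of an identity of Vigon \cite{Vig}.

\begin{lemma}\label{lemWH}
We have $\bnu=\cS\bPi$, and thus $K=\cS k$. Moreover, $p\,\E[I]=\delta+\int_0^\infty\bnu(y)\diff y$ and
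\begin{equation}\label{renewal}
\delta Q(\diff x)+Q*(p+\bnu)(x)\,\diff x=\diff x\quad\text{on }[0,\infty).
\end{equation}
For $x\ge0$, $y>0$ and measurable $g\ge0$,
\begin{equation}\label{exit}
\begin{gathered}
\E_x[e^{-p\tau}]=1-pQ([0,x]),\qquad \E_x\int_0^\tau e^{-pt}g(X(t))\diff t=Q*\cS g(x),\\
\E_x[e^{-p\tau};X(\tau)<-y]=Q*\bnu(\cdot+y)(x).
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
If $\Psi$ is the characteristic exponent of $X$, the factorization reads $(p+\Psi(\xi))\E[e^{i\xi S}]=\kappa(i\xi)$. By Fourier inversion, for $g\in C_c^\infty(\R)$,
\[
\E[(p-\cL)g(S)]=pg(0)+\delta g'(0)+\int(g(0)-g(-z))\nu(\diff z).
\]
For $g$ supported in $(-\infty,0)$ this becomes $\E\int g(S+z)\Pi(\diff z)=\int g(-z)\nu(\diff z)$, so $\bnu=\cS\bPi$. The formula for $\E[I]$ follows by differentiating \eqref{WH}, and \eqref{renewal} by taking Laplace transforms. The first two identities in \eqref{exit} follow from the factorization, since $X$ started at $x$ survives until $\mathbf e$ when $I\le x$. The third follows from the compensation formula and the second, with $g=\bPi(\cdot+y)$.
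\end{proof}

\subsection{Expression of the one-period NPV}

Let $\cD$ be the set of functions $F$ on $[0,\infty)$ such that $x\mapsto F(x)-x$ is bounded, nondecreasing and $(\beta-1)$-Lipschitz. It is complete for the uniform distance. We regard $F\in\cD$ as a reward received at $T(1)$. For a Lipschitz function $w$ on $(-\infty,0]$, put
\begin{equation}\label{defH}
H_{F,w}(x):=r\cS F(x)-pw(0)-\int_0^\infty w'(-y)\bnu(x+y)\diff y,\qquad x\ge0.
\end{equation}

Suppose first that $\phi$ is finite. For $a\in[0,\infty)$ let
\[
w_a(x):=\max\{\phi(x),\ \phi(-a)+\beta(x+a)\},\qquad x\le0.
\]
This convex function equals $\phi$ on $(-\infty,-a]$ and has slope $\beta$ on $(-a,0)$. As $a$ increases, $w_a'$ does not decrease and $w_a(0)$ increases strictly to $\infty$. Hence $H_{F,w_a}(0)$ decreases continuously to $-\infty$, and we may set
\[
a_F:=\min\{a\ge0:H_{F,w_a}(0)\le\beta\delta\},\qquad w_F:=w_{a_F}.
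\]
If $\phi\equiv-\infty$, set $a_F:=\infty$ and let $w_F$ be the affine function of slope $\beta$ with $H_{F,w_F}(0)=\beta\delta$. In both cases $H_F:=H_{F,w_F}$ satisfies
\begin{equation}\label{fit}
H_F(0)\le\beta\delta,\quad\text{with equality if }a_F>0.
\end{equation}
Finally, define
\begin{equation}\label{defV}
V_F(x):=\E_x\Big[r\int_0^\tau e^{-pt}F(X(t))\diff t+e^{-p\tau}w_F(X(\tau))\Big],\qquad x\in\R.
\end{equation}
Then $V_F=w_F$ on $(-\infty,0)$. Writing $w_F(z)=w_F(0)-\int_0^\infty w_F'(-y)1_{\{z<-y\}}\diff y$ and using \eqref{exit}, we obtain
\begin{equation}\label{VQ}
V_F(x)=w_F(0)+Q*H_F(x),\qquad x\ge0.
\end{equation}

\begin{lemma}\label{lemNPV}
Let $F\in\cD$, $x\ge0$ and $T:=T(1)$. Under the injection rule with limit $a_F$,
\[
V_F(x)=\E_x\Big[-\beta\int_{[0,T\wedge\sigma]}e^{-qt}\diff R(t)+e^{-q\sigma}\phi(U(\sigma))1_{\{\sigma<T\}}+e^{-qT}F(U(T-))1_{\{T<\sigma\}}\Big].
\]
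\end{lemma}

\begin{proof}
For $a_F=0$, integrating out $T$ gives \eqref{defV}. Let $a_F>0$ and $w:=w_F$. Put $\gamma(z):=w(-z)-w(0)+\beta z$, which vanishes for $0\le z\le a_F$. Let $Y=X+R^0$ be $X$ reflected at zero for all time, and set
\[
\widetilde V(x):=\E_x\Big[r\int_0^\infty e^{-pt}F(Y(t))\diff t-\beta\int_{[0,\infty)}e^{-pt}\diff R^0(t)+\sum_{t}e^{-pt}\gamma(\Delta R^0(t))\Big].
\]
Under $\p$, we have $R^0(\mathbf e)=I$, and $Y(\mathbf e)$ has the law of $S$. By the compensation formula and Lemma \ref{lemWH}, the sum then has mean $p^{-1}\int\gamma\,\diff\nu$. Thus, by \eqref{fit},
\[
p\widetilde V(0)=r\cS F(0)-\beta\Big(\delta+\int_0^\infty\bnu(y)\diff y\Big)+\int_0^\infty(\beta-w'(-y))\bnu(y)\diff y=pw(0).
\]
Therefore $-\beta z+\gamma(z)+\widetilde V(0)=w(-z)$ for all $z\ge0$. The strong Markov property at $\tau$ now gives $\widetilde V(x)=V_F(x)$. Applied instead at the first time that $\Delta R^0>a_F$, it identifies $\widetilde V(x)$ with the stated expectation, because $w(-z)=\phi(-z)$ for $z>a_F$.
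\end{proof}

\subsection{Smoothness of $V_F$}

The function $V_F$ is right-continuous but need not be smooth, so we work with its averages. For $\rho\in C_c^\infty((0,\infty))$, write $g^\rho(x):=\int g(x+y)\rho(y)\diff y$.

\begin{lemma}\label{lemsmooth}
Let $F\in\cD$.
\begin{enumerate}
\item[(1)] $H_F$ is absolutely continuous, and $0\le H_F'\le r\|F'\|_\infty+w_F'(0-)\bnu$ a.e. On $[0,\infty)$, including a possible jump at zero,
\begin{equation}\label{dV}
\diff V_F(x)=H_F(0)Q(\diff x)+Q*H_F'(x)\,\diff x.
\end{equation}
Hence $V_F$ is the sum of a Lipschitz function and a bounded one, and $\diff V_F\le\beta\,\diff x$ on $\R$.
\item[(2)] For every $\rho\in C_c^\infty((0,\infty))$,
\begin{equation}\label{weak}
(\cL-p)V_F^\rho(x)+rF^\rho(x)=0,\qquad x\ge0.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Fubini's theorem, $H_F'(x)=r\cS F'(x)+\int_{(x,\infty)}w_F'(x-z)\nu(\diff z)$, which gives the bounds. Equation \eqref{dV} follows from \eqref{VQ}. The last claims follow from $0\le H_F'\le\beta(p+\bnu)$, \eqref{fit} and \eqref{renewal}.

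(2) Let $c:=\min\operatorname{supp}\rho$, and let $\zeta$ be the minimum of $t$ and the exit time of $X$ from $(x-c,x+c)$. The strong Markov property in \eqref{defV}, integrated against $\rho$, gives
\[
V_F^\rho(x)=\E_x\Big[e^{-p\zeta}V_F^\rho(X(\zeta))+r\int_0^\zeta e^{-ps}F^\rho(X(s))\diff s\Big].
\]
By (1), $V_F^\rho$ is smooth with bounded derivatives. Apply Dynkin's formula, divide by $t$ and let $t\downarrow0$.
\end{proof}

\section{Selection of the candidate levels $a^*$ and $b^*$}\label{sec4}

The best use of a dividend date is described by the operator
\[
Mg(x):=x+\sup_{0\le y\le x}(g(y)-y),\qquad x\ge0.
\]

\begin{lemma}
The map $F\mapsto MV_F$ is a contraction of $\cD$ with ratio $r/p$.
\end{lemma}

\begin{proof}
By \eqref{defV} and \eqref{exit}, $V_F(x)\le rx/p+C$ on $[0,\infty)$ for some $C$. Together with $\diff V_F\le\beta\,\diff x$, this gives $MV_F\in\cD$.

We follow Blackwell's argument \cite{Bla}. Let $G\le F+c$, where $F,G\in\cD$ and $c\ge0$. We claim that $w_G\le w_F+rc/p$. This is clear if $a_G\le a_F<\infty$. Otherwise $w_G'\ge w_F'$ and $H_G(0)=\beta\delta\ge H_F(0)$, so \eqref{defH} gives $p(w_G(0)-w_F(0))\le rc$. The claim follows because $w_F(x)=\max\{\phi(x),w_F(0)+\beta x\}$, and likewise for $G$. Now \eqref{defV} yields $V_G\le V_F+rc/p$, and so $MV_G\le MV_F+rc/p$.
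\end{proof}

Let $F^*$ be the unique fixed point, and put
\[
V:=V_{F^*},\qquad a^*:=a_{F^*},\qquad w:=w_{F^*},\qquad H:=H_{F^*},\qquad f:=(F^*)'.
\]
By \eqref{fit}, exactly one of the following cases occurs.
\begin{enumerate}
\item[(A)] $a^*=0$ and $H(0)\le\delta$.
\item[(B)] $H(0)=\theta\delta$, where either $a^*>0$ and $\theta=\beta$, or $a^*=0$, $\delta>0$ and $\theta\in(1,\beta]$.
\end{enumerate}
In case (B), $w$ is convex, $0\le w'\le\theta$, and $w'=\theta$ on $(-a^*,0)$. Hence there is a measure $m$ on $[a^*,\infty]$, of total mass $\theta$, such that $w'(-y)=m((y,\infty])$ for a.e.\ $y>0$. We set
\[
J(x):=\int_{[a^*,\infty]}K(x+y)\,m(\diff y),\qquad \cG g:=\theta-Q*(J+r\theta-r\cS g).
\]
Note that $q\theta\le J\le\theta K$, and that $\cG$ is monotone and $(r/p)$-Lipschitz for the $L^\infty$ norm.

We also fix $B\in(0,\infty)$, independently of $\phi$, such that $\E_B[e^{-q\tau}]\le q/(\beta p)$. Put $\chi(x):=(\beta-1)\E_x[e^{-q\tau}]$.

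\begin{lemma}\label{lemslope}
In case (A), $V(x)-x$ is nonincreasing on $[0,\infty)$. In case (B), $V$ is Lipschitz on $\R$, and $u:=V'$ satisfies
\begin{equation}\label{ueq}
u=\cG f,\qquad f\le u\vee1,\qquad Q*\big((\theta-1)K-J\big)\le u-1\le\chi
\end{equation}
a.e.\ on $(0,\infty)$. Moreover, $u\le1=f$ a.e.\ on $(B,\infty)$.
\end{lemma}

\begin{proof}
(A) Let $\Lambda:=\|f\|_\infty$. Since $w'\le1$, Lemma \ref{lemsmooth}(1) and \eqref{renewal} give
\[
\diff V(x)\le\big(1+(r\Lambda-p)Q([0,x])\big)\diff x\le(1\vee r\Lambda/p)\,\diff x.
\]
As $F^*=MV$, we get $\Lambda\le1\vee r\Lambda/p$. So $\Lambda=1$ and $\diff V\le\diff x$.

(B) The integral in \eqref{defH} equals $\int m(\diff y)\int_x^{x+y}\bnu(z)\diff z$, whence $H'=r\cS f+\theta K-J$. Insert this in \eqref{dV} and eliminate $\delta Q(\diff x)$ by \eqref{renewal}, noting that $p+\bnu=K+r$. This shows that $V$ is Lipschitz and that $u=\cG f$. The bound $f\le u\vee1$ follows from $F^*=MV$. Next,
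\[
u-1=(\theta-1)\big(1-Q*(K+r)\big)+Q*\big((\theta-1)K-J+r\cS(f-1)\big).
\]
This gives the lower bound in \eqref{ueq}, by \eqref{renewal} and $f\ge1$. On the other hand, $J\ge q\theta$ and \eqref{exit} give
\[
u(x)-1\le(\beta-1)\E_x[e^{-p\tau}]+rQ*\cS(f-1)(x)-qQ([0,x]).
\]
By the Markov property at $T(1)$, $\chi(x)=(\beta-1)\E_x[e^{-p\tau}]+rQ*\cS\chi(x)$. Thus, with $c:=\|(f-1-\chi)^+\|_\infty$,
\[
u(x)-1\le\chi(x)+rc/p-qQ([0,x]).
\]
Since $f\le u\vee1$, we obtain $c\le rc/p$, so $c=0$. For $x\ge B$, the right-hand side is then at most $\beta\E_x[e^{-q\tau}]-q/p\le0$.
\end{proof}

By Lemma \ref{lemslope}, the function $y\mapsto V(y)-y$ has a smallest maximizer $b^*$ on $[0,\infty)$, and $b^*\le B$. It also has a smallest maximizer $y^*(x)\le b^*$ on each interval $[0,x]$, and $y^*$ is nondecreasing. Let $\pi^*$ be the strategy that uses the injection rule with limit $a^*$ and, at each dividend date, pays the surplus down from $x$ to $y^*(x)$.

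\begin{remark}\label{remconc}
Suppose that $F^*$ is concave, as it is in case (A). Then $F^*(x)-x$ is strictly increasing on $[0,b^*]$ and constant afterwards. Hence $y^*(x)=x\wedge b^*$, so $\pi^*=\pi^{a^*,b^*}$ and $V=F^*$ on $[0,b^*]$.
\end{remark}

\section{Verification of optimality}\label{sec5}

Recall that $X$ \emph{creeps upwards} if, with positive probability, it first passes some positive level without overshoot. This is so if $\eta>0$, or if $X$ is spectrally negative and not the negative of a subordinator.

\begin{theorem}\label{main}
Let $X$ be any L\'evy process satisfying \eqref{mean}.
\begin{enumerate}
\item[(1)] The strategy $\pi^*$ is optimal, and $v=V$ on $[0,\infty)$. The bail-out limit satisfies
\begin{equation}\label{astar}
a^*=\inf\{a\ge0:v(0)-\beta a\le\phi(-a)\}\ \ge\ \frac{v_\infty(0)-\phi(0)}\beta .
\end{equation}
\item[(2)] If $(\mathrm{C}_{a^*})$ holds, then the periodic-classical barrier strategy $\pi^{a^*,b^*}$ is optimal, and $v$ is concave on $[0,b^*]$.
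\item[(3)] If $X$ creeps upwards, there is $P_0<\infty$, depending only on $(X,q,r,\beta)$, such that the conclusion of (2) holds whenever $\phi(0)\le-P_0$.
\end{enumerate}
\end{theorem}

We first compare $V$ with arbitrary strategies, and then turn to the concavity of $F^*$.

\begin{proposition}\label{verif}
For every admissible $\pi$, we have $v_\pi\le V=v_{\pi^*}$ on $[0,\infty)$.
\end{proposition}

\begin{proof}
Let $\rho\in C_c^\infty((0,1/n))$ be a probability density, and write $F=F^*$. We have $(V^\rho)'\le\beta$ on $\R$, and $l+V^\rho(x-l)\le F^\rho(x)$ for $0\le l\le x$. At a dividend date $T\le\sigma$, almost surely $\Delta X(T)=0$ and $U(T)\ge0$. Considering the two signs of $\Delta L(T)-\Delta R(T)$ separately, we obtain
\[
\Delta L(T)-\beta\Delta R(T)+V^\rho(U(T))\le F^\rho(U(T-)).
\]
Apply It\^o's formula to $e^{-qt}V^\rho(U(t))$ and compensate the Poisson process. The local martingales are martingales, by \eqref{mean}, the boundedness of the derivatives of $V^\rho$, and the bound $0\le U\le X+R$ before $\sigma$. We get
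\begin{multline*}
\E_x\Big[\int_{[0,t\wedge\sigma]}e^{-qs}(\diff L(s)-\beta\,\diff R(s))+e^{-q(t\wedge\sigma)}V^\rho(U(t\wedge\sigma))\Big]\\
\le V^\rho(x)+\E_x\int_0^{t\wedge\sigma}e^{-qs}\big((\cL-q)V^\rho+r(F^\rho-V^\rho)\big)(U(s))\diff s=V^\rho(x),
\end{multline*}
where the equality is \eqref{weak}. Admissibility implies $e^{-qt}\E_x[|X(t)|+R(t)]\to0$. Also, $V^\rho-w$ is bounded on $(-\infty,0]$ uniformly in $n$, and $w\le w(0)$. Letting $t\to\infty$ and then $n\to\infty$, the right-continuity of $V$ gives
\[
\E_x\Big[\int_{[0,\sigma]}e^{-qs}(\diff L(s)-\beta\,\diff R(s))+e^{-q\sigma}V(U(\sigma))1_{\{\sigma<\infty\}}\Big]\le V(x).
\]
Now $V=w\ge\phi$ on $(-\infty,0)$. By \eqref{VQ} this also holds at zero, unless $Q(\{0\})>0$. In that case $\p(\tau>0)=1$ by Blumenthal's law, and the strong Markov property at $\sigma$ rules out $U(\sigma)=0$. Hence $v_\pi\le V$.

Under $\pi^*$, the injections and the deficit at bankruptcy in any one period, discounted to the start of that period, have total mean at most $\E[I]$. So $\pi^*$ is admissible. Since $F^*(x)=x-y^*(x)+V(y^*(x))$, repeated use of Lemma \ref{lemNPV} shows that $V(x)$ is the expected payoff of $\pi^*$ up to $T(n)\wedge\sigma$, plus $\E_x[e^{-qT(n)}V(U(T(n)));T(n)<\sigma]$. The last term tends to zero, because $U(T(n))\in[0,b^*]$ on that event.
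\end{proof}

Condition $(\mathrm{C}_a)$ enters through the next lemma.

\begin{lemma}\label{lemratio}
Let $j$ be $k$ or $K$, and let $D\in(0,\infty]$. Suppose that $x\mapsto j(x+y)/j(x)$ is nondecreasing on $(0,D)$ for every $y\in[a^*,\infty)$. Let $0\le t<D$, let $\mu\ge0$ be continuous on $[0,t]$, and put
\[
g(x):=\int_0^tj(x-y)\mu(y)\diff y-\int_{[a^*,\infty]}j(x+y)\,m(\diff y),\qquad t<x<D.
\]
Then either $g\le0$, or $e^{cx}g(x)$ is nonincreasing for some $c\ge0$.
\end{lemma}

\begin{proof}
For $x\in(0,D)$, let $\lambda(x)$ be the infimum of the slopes of the chords of $-\log j$ within $(0,x]$. The function $\lambda$ is finite, nonnegative and nonincreasing, and $z\mapsto e^{\lambda(x)z}j(z)$ is nonincreasing on $(0,x]$.

We claim that this last function is nondecreasing on $[x+a^*,\infty)$. Take a chord of slope $s$ within $(0,x]$. By subdividing it, we find intervals in $(0,x]$ of arbitrarily small length $l$ over which $-\log j$ increases by at most $sl$. By hypothesis, the same bound holds over every interval of length $l$ in $[x+a^*,\infty)$. So the increase over any $[z,z']\subset[x+a^*,\infty)$ is at most $s(z'-z+l)$. Letting $l\downarrow0$ and $s\downarrow\lambda(x)$ proves the claim.

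Write $g=g_1-g_2$ for the two integrals. If $t<x_1<x_2<D$, it follows that
\[
\diff g_1\le-\lambda(x_2)g_1\,\diff x\quad\text{and}\quad \diff g_2\ge-\lambda(x_1)g_2\,\diff x\quad\text{on }(x_1,x_2).
\]
Since $\lambda$ is continuous a.e., shrinking the intervals gives $\diff g\le-\lambda g\,\diff x$ on $(t,D)$. Thus $g\exp(\int\lambda)$ is nonincreasing. Unless $g\le0$, there is therefore $x_0\in(t,D]$ with $g>0$ on $(t,x_0)$ and $g\le0$ on $(x_0,D)$. With $c:=\lambda(x_0-)$ we have $(\lambda-c)g\ge0$ a.e., and so $\diff g\le-cg\,\diff x$.
\end{proof}

\begin{lemma}\label{lemkey}
In case (B), suppose that one of the following holds:
\begin{enumerate}
\item[(a)] condition $(\mathrm{C}_{a^*})$;
\item[(b)] $x\mapsto K(x+y)/K(x)$ is nondecreasing on $(0,B+1)$ for every $y\in[a^*,\infty)$.
\end{enumerate}
Then $F^*$ is concave.
\end{lemma}

\begin{proof}
For a function $g$, let $[g]$ equal $g\vee1$ on $[0,B)$ and $1$ on $[B,\infty)$. Define $f_0:=1$ and $f_{n+1}:=[\cG f_n]$. We show that each $f_n$ has a nonincreasing version, and that $f_n\to f$.

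(i) \emph{Regularization.} Let $0<\eps\le1/2$, and let $Z$ be uniform on $[1,2]$ and independent of $S$. Put
\[
\cS_\eps g(x):=\E[g(x+S+\eps Z)],\qquad K_\eps:=\cS_\eps k,\qquad J_\eps(x):=\int K_\eps(x+y)\,m(\diff y).
\]
The functions $K_\eps$ and $J_\eps$ are bounded and continuous on $[0,\infty)$, and so is $\cS_\eps g$ for bounded $g$. As $\eps\downarrow0$, we have $K_\eps\uparrow K$ and $J_\eps\uparrow J$ on $(0,\infty)$.

Let $Q_\eps$ be the potential measure of the subordinator with killing rate $p$, drift $\delta+\eps$ and L\'evy tail $K_\eps-q$. For continuous $A$ of at most linear growth, the Volterra equation
\begin{equation}\label{volt}
(\delta+\eps)\mu(x)+\int_0^x(K_\eps(x-y)+r)\mu(y)\diff y=A(x),\qquad x\ge0,
\end{equation}
has a unique continuous solution. It is of exponential order, and Laplace transforms show that
\begin{equation}\label{voltsol}
\int_0^x\mu(y)\diff y=Q_\eps*A(x).
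\end{equation}
Define $f_0^\eps:=1$ and, recursively,
\[
A_n^\eps(x):=J_\eps(x)+r\theta-r\cS_\eps f_n^\eps(x)+\eps x,\qquad u_n^\eps:=\theta-Q_\eps*A_n^\eps,\qquad f_{n+1}^\eps:=[u_n^\eps].
\]
By induction, $A_n^\eps\ge0$ and $1\le f_n^\eps\le f_{n+1}^\eps\le\theta$.

(ii) \emph{Each $f_n^\eps$ is nonincreasing.} Assume this for $n$. The function $\mu:=-(u_n^\eps)'$ is the continuous solution of \eqref{volt} with $A=A_n^\eps$. Call $t\in[0,B)$ \emph{good} if $\mu\ge0$ on $[0,t]$ and $u_n^\eps(t)\ge1$. The good points form an interval containing $0$. If this interval is $[0,B)$, we are done. Otherwise there is a largest good point $t<B$.

Splitting the integral in \eqref{volt} at $t$ gives, for $x\ge t$,
\begin{equation}\label{restart}
(\delta+\eps)\mu(x)+\int_t^x(K_\eps(x-y)+r)\mu(y)\diff y=r\big(u_n^\eps(t)-\cS_\eps f_n^\eps(x)\big)+\eps x-G(x),
\end{equation}
where $G(x):=\int_0^tK_\eps(x-y)\mu(y)\diff y-J_\eps(x)$. Let $g$ be as in Lemma \ref{lemratio}. Under (a), take $j=k$ and $D=\infty$, so that $G(x)=\E[g(x+S+\eps Z)]$. Under (b), take $j=K$ and $D=B+1$, so that $G(x)=\E[g(x+\eps Z)]$ for $t\le x<B$. In both cases $G$ inherits the conclusion of that lemma on $[t,B)$. In particular,
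\begin{equation}\label{Gbound}
G(x)\le G(t)\vee0,\qquad t\le x<B.
\end{equation}

Let $c$ be the value at $x=t$ of $r(u_n^\eps(t)-\cS_\eps f_n^\eps(x))+\eps x$. Then $c\ge0$, because
\[
\cS_\eps f_n^\eps(t)\le f_n^\eps(t)\le f_{n+1}^\eps(t)=u_n^\eps(t).
\]
Also $G(t)\le c$, by \eqref{restart} at $x=t$. Hence $G\le c$ on $[t,B)$ by \eqref{Gbound}. As $\cS_\eps f_n^\eps$ is nonincreasing, the right-hand side of \eqref{restart} is at least $\eps(x-t)$ on $[t,B)$.

It follows that $\mu>0$ immediately to the right of $t$. This is clear if $\mu(t)>0$, and if $\mu(t)=0$ the integral in \eqref{restart} is $o(x-t)$. The maximality of $t$ therefore forces $u_n^\eps(t)=1$. Moreover, \eqref{restart} is equation \eqref{volt} for $\mu(t+\cdot)$, with a right-hand side that is nonnegative on $[0,B-t)$. By \eqref{voltsol}, $u_n^\eps\le u_n^\eps(t)=1$ on $[t,B)$. Thus $f_{n+1}^\eps$ is nonincreasing.

(iii) \emph{Passage to the limit.} We show by induction that $f_n^\eps\to f_n$ a.e.\ along some sequence $\eps\downarrow0$. Assume this for $n$, and take $f_n$ nonincreasing. By monotonicity, $f_n^\eps(z+\eps Z)\to f_n(z)$ at each continuity point $z>0$ of $f_n$. Hence $\cS_\eps f_n^\eps\to\cS f_n$ a.e. The Laplace transforms of the nonnegative functions $\theta-u_n^\eps=Q_\eps*A_n^\eps$ then converge to that of $\theta-\cG f_n$. By the continuity theorem, the integral of $u_n^\eps$ over any bounded interval converges to that of $\cG f_n$.

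By (ii), there is $t_\eps\in[0,B]$ such that $u_n^\eps=f_{n+1}^\eps$ on $(0,t_\eps)$ and $u_n^\eps\le1=f_{n+1}^\eps$ on $(t_\eps,B)$. Along a subsequence, $t_\eps\to t$ and, by Helly's theorem, $f_{n+1}^\eps\to\tilde f$ pointwise. Then $\cG f_n=\tilde f\ge1$ a.e.\ on $(0,t)$, and $\cG f_n\le1=\tilde f$ a.e.\ on $(t,B)$. So $\tilde f=f_{n+1}$ a.e., which completes the induction.

(iv) \emph{Identification with $f$.} We have $f_0\le f$. Suppose that $f_n\le f$ a.e., so that $\cG f_n\le u$. By (iii), there is $b$ such that $f_{n+1}>1$ a.e.\ on $(0,b)$ and $f_{n+1}=1$ a.e.\ beyond $b$. On $(0,b)$ we have $u\ge f_{n+1}>1$, so $MV=V$ and $f=u$ there. Hence $f_{n+1}\le f$ a.e.\ on $(0,\infty)$. Since $f\le[u]$ by Lemma \ref{lemslope},
\[
0\le f-f_{n+1}\le[\cG f]-[\cG f_n]\le\frac rp\|f-f_n\|_\infty .
\]
Thus $f_n\to f$ in $L^\infty$, and $f$ has a nonincreasing version.
\end{proof}

\begin{lemma}\label{lemcreep}
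If $X$ creeps upwards, there is $a_0<\infty$, depending only on $(X,q,r,\beta)$, such that (a) or (b) of Lemma \ref{lemkey} holds whenever $a^*\ge a_0$.
\end{lemma}

\begin{proof}
If $\bPi(B+1)=0$, take $a_0=B+1$ and use Remark \ref{remC}(2). Otherwise choose $z_0$ with $k(z_0)<k(B+1)$.

Upward creeping means that the ascending ladder height process has a positive drift \cite[Theorem VI.19]{Ber}. The law of $S$ is then proportional to the potential measure of a killed subordinator with positive drift. It therefore has a density $s$ that is bounded, continuous and strictly positive on $[0,\infty)$; see \cite[Theorem III.5]{Ber} and \cite[Section 5.3]{Kyp}. By Lemma \ref{lemWH}, $K$ is locally absolutely continuous on $(0,\infty)$, with
\[
-K'(x)=\int_{(-\infty,-x)}s(-z-x)\Pi(\diff z).
\]
Let $s_0:=\min_{[0,z_0]}s$. Since $q\le K\le k$, for $x<B+1$ we have
\[
-\frac{K'(x)}{K(x)}\ge s_0\,\frac{k(x)-k(z_0)}{k(x)}\ge s_0\Big(1-\frac{k(z_0)}{k(B+1)}\Big)=:c_0>0.
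\]
For all $x>0$ we have $-K'(x)/K(x)\le\|s\|_\infty\bPi(x)/q$. Any $a_0$ with $\|s\|_\infty\bPi(a_0)\le qc_0$ thus gives (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{verif} gives the first sentence of (1). If $\phi\equiv-\infty$, all three terms of \eqref{astar} are infinite. Let $\phi$ be finite. If $a^*>0$, then $v(0)=w(0)=\phi(-a^*)+\beta a^*$. If $a^*=0$, then $v(0)\le w(0)=\phi(0)$ by Lemma \ref{lemsmooth}(1). Since $\phi(-a)+\beta a$ is strictly increasing, the equality in \eqref{astar} follows. The inequality holds because $v_\infty(0)\le v(0)\le\phi(0)+\beta a^*$.

Part (2) follows from Lemma \ref{lemkey} and Remark \ref{remconc}. So does part (3), with $P_0:=\beta a_0-v_\infty(0)$, by \eqref{astar} and Lemma \ref{lemcreep}.
\end{proof}

\section{Sharpness of the conditions}\label{sec6}

\begin{theorem}\label{sharp}
Fix $q>0$.
\begin{enumerate}
\item[(1)] Let $X_0$ be a L\'evy process with finite mean and no positive jumps, and suppose that $(\mathrm{C}_a)$ fails for it, where $a\in[0,\infty)$. Then there are $\beta>1$, $r>0$, a finite constant $\phi$, a number $\ell>0$ and an independent Poisson process $N$ such that, for $X=X_0+\ell N$, we have $a\le a^*<\infty$ and no strategy $\pi^{a',b}$ is optimal.
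\item[(2)] Consider the Cram\'er--Lundberg model with claim rate $1$ and claim density $ze^{-z}$. For every $P_1>0$, there are a positive premium rate, $\beta>1$, $r>0$ and $P\in[P_1,\infty)$ such that no strategy $\pi^{a',b}$ is optimal for $\phi\equiv-P$.
\end{enumerate}
\end{theorem}

By part (1) and Theorem \ref{main}(2), condition $(\mathrm{C}_a)$ holds \emph{if and only if} a periodic-classical barrier strategy is optimal in every model with the given $k$ and with $a^*\ge a$. These models may have positive jumps and a terminal payoff of either sign; we do not claim necessity within the spectrally negative class. Part (2) shows that in that class the threshold $P_0$ of Theorem \ref{main}(3) can be neither omitted nor chosen in terms of $q$ and $\Pi$ alone.

\begin{proof}
(i) \emph{Choice of $\beta$.} Choose $y>0$ such that $\alpha(x):=k(x+y)/k(x)$ is not nondecreasing. In (1) we take $y\ge a$. In (2) we take $y=P_1$; there $k'(0)=0>k'(y)$, so $\alpha$ is strictly decreasing near zero. By right-continuity, there are $0<x_1<x_2$ with
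\[
1\ge\alpha_1:=\sup_{(0,x_1)}\alpha>\alpha_2:=\sup_{[x_1,x_2]}\alpha .
\]
In (2) we choose them so that $\alpha$ decreases on $(0,x_2]$. For $c\in(\alpha_2,\alpha_1)$, let $\beta:=1/(1-c)$ and
\[
g(x):=(\beta-1)k(x)-\beta k(x+y)=\beta k(x+y)\big(c/\alpha(x)-1\big).
\]
Then $g/\beta\ge-k(y)(1-c/\alpha_1)$ on $(0,x_1)$, and $g/\beta\ge q(c/\alpha_2-1)$ on $[x_1,x_2]$. Fix $c$ so close to $\alpha_1$ that
\begin{equation}\label{area}
\int_{x_1}^{x_2}g(x)\diff x>\int_0^{x_1}g^-(x)\diff x,
\end{equation}
where $g^-:=(-g)\vee0$. As $c<\alpha_1$, we have $g<0$ on some open interval $O\subset(0,x_1)$. In (2) we may take $O$ to have left endpoint zero.

(ii) \emph{A sequence of models.} In (1), let $r_n:=n^2$ and $X_n:=X_0+\ell_nN_n$. Here $N_n$ has rate $n$, and $\ell_n$ is so large that $\E_{\ell_n}[e^{-q\tau}]\le n^{-2}$ for the process $X_0$. In (2), let $r_n:=n$ and let the premium rate be $1/n$. In both cases $k$ does not depend on $n$, and $S_n,I_n\to0$ in probability.

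In each model we can choose a constant $\phi$ so that $a^*=y$. Indeed, $a^*=(v(0)-\phi)^+/\beta$ is continuous in $\phi$, because $v(0)$ is $1$-Lipschitz in $\phi$. By \eqref{astar}, it tends to $\infty$ as $\phi\to-\infty$. If $a^*>0$, then $H(0)\ge0$ and $F^*(0)=w(0)=\phi+\beta a^*$, so \eqref{defH} gives
\begin{equation}\label{phibound}
q(\phi+\beta a^*)\le r\beta\,\E[S].
\end{equation}
Hence $a^*=0$ for large $\phi$, and the value $y$ is attained.

In (2), $S_n\le\mathbf e/n$, so $r_n\E[S_n]\le1/n$. Then \eqref{phibound} shows that $P=-\phi\ge\beta y-\beta/(nq)\ge P_1$ for large $n$.

Suppose now, for a contradiction, that some $\pi^{a_n,b_n}$ is optimal for every large $n$. Then
\begin{equation}\label{nec}
Mv_n(x)=v_n(x\wedge b_n)+(x-b_n)^+,\qquad x>0.
\end{equation}
Indeed, if the left-hand side were larger at some $x$, it would be larger on a neighborhood of $x$, by continuity. With positive $\p_x$-probability, $T(1)$ occurs before $X_n$ leaves that neighborhood. Changing the first dividend would then strictly improve the strategy.

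(iii) \emph{The barrier exceeds $x_1$.} We are in case (B), and $m$ is the mass $\beta$ at $y$. Put $h_n:=(v_n'-1)1_{(0,\infty)}$. By \eqref{ueq},
\[
p_nh_n\ge g_n:=p_nQ_n*\cS_ng\quad\text{a.e.\ on }(0,\infty).
\]
We have $g,g_n\ge-\beta k(y)$. Since $S_n,I_n\to0$, we also have $\liminf_ng_n\ge g$ at the continuity points of $g$. By Fatou's lemma and \eqref{area}, for large $n$ and all $b\in[0,x_1]$,
\[
p_n\int_b^{x_2}h_n(x)\diff x\ge\int_{x_1}^{x_2}g_n(x)\diff x-\int_0^{x_1}g_n^-(x)\diff x>0.
\]
That is, $v_n(x_2)>v_n(b)+x_2-b$. So \eqref{nec} forces $b_n>x_1$. Consequently $Mv_n=v_n$ and $0\le h_n\le\chi_n$ a.e.\ on $(0,x_1)$.

(iv) \emph{The contradiction.} Let $\rho\in C_c^\infty(O)$ be a probability density. Apply \eqref{weak} at $x=0$, with $-\rho'$ in place of $\rho$. Since $F_n^*=V_n$ on $O$, we get $(\cL_n-q)(V_n')^\rho(0)=0$. Now $V_n'=\bar u+h_n$, where $\bar u:=\beta1_{(-y,0)}+1_{(0,\infty)}$. For a.e.\ $x>0$,
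\[
(\cL_n-q)\bar u(x)=(\beta-1)\big(\bPi(x)-\bPi(x+y)\big)-\bPi(x+y)-q=g(x).
\]
Therefore
\begin{equation}\label{contra}
(\cL_n-q)h_n^\rho(0)=-\int g(x)\rho(x)\diff x>0.
\end{equation}

In (1), with $\cL_0$ the generator of $X_0$, the left-hand side equals
\[
(\cL_0-q)h_n^\rho(0)+n\big(h_n^\rho(\ell_n)-h_n^\rho(0)\big).
\]
The second term is at most $n\chi_n(\ell_n)\le(\beta-1)/n$. Conditioning on the first jump of $N_n$ shows that $\chi_n\to0$ on $(0,\infty)$, so $h_n\to0$ boundedly a.e.\ on $(-\infty,x_1)$. As $X_0$ has no positive jumps, the first term tends to zero. This contradicts \eqref{contra}.

In (2), let $h\ge0$ be a weak-$*$ limit point of $(h_n)$ in $L^\infty(O)$. The drift term in \eqref{contra} vanishes in the limit. Since $\rho$ is arbitrary,
\[
(1+q)h(x)-\int_0^xh(x-z)ze^{-z}\diff z=g(x)<0\quad\text{for a.e.\ }x\in O.
\]
But the integral of the left-hand side over $O$ is at least $q\int_Oh(x)\diff x\ge0$, which is again a contradiction.
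\end{proof}

\end{document}
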